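\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\mfE}{{\mathfrak E}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\mh}{{\mathsf m}_{\rm h}}
\newcommand{\mv}{{\mathsf m}_{\rm v}}
\newcommand{\rd}{{\rm d}}
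\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Boussinesq waves, floating bodies and moving contact lines]{Boussinesq waves and freely floating bodies in two horizontal dimensions: moving contact lines and large time existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weakly nonlinear dispersive waves interacting with finitely many freely floating bodies, in two horizontal dimensions and without any symmetry. Each body has six degrees of freedom and either vertical walls or a sloping hull; in the second case its contact line is a free boundary. The waves obey Boussinesq's original system, whose dispersive term is evaluated near the bodies in coordinates that follow the contact lines. This choice does not affect the order of the model and makes the total energy exactly conserved. We reduce the equations to an ODE in Sobolev spaces. For prepared data, which include all smooth waves initially located away from the bodies, we then prove existence on the time scale $1/\eps$ of the Boussinesq regime, with bounds independent of the small parameters. The proof uses no trace estimate: time derivatives are controlled through good unknowns corrected at all orders, and space derivatives through a system of fast oscillators.
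\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

Long surface waves are characterized by the ratio $\eps$ of their amplitude to the depth, and by the square $\mu$ of the ratio of the depth to their length. When $\eps\sim\mu\ll1$, nonlinearity and dispersion both take effect over times of order $1/\eps$. They are then described by the Boussinesq systems, a family of models that agree up to terms of size $O(\eps\mu+\mu^2)$. The oldest of them (see \cite[\S13.11]{Whitham}) reads, in two horizontal dimensions,
\begin{equation}\label{Bous}
\begin{cases}
\dt\eta+\dv(h\nabla\phi)=0,\\
\dt\phi+\frac\eps2\abs{\nabla\phi}^2+\eta+\kappa^2\dt^2\eta=0,
\end{cases}
\qquad h=1+\eps\eta,\quad \kappa^2=\frac\mu3,
\end{equation}
where $\eps\eta$ is the elevation of the surface and $\nabla\phi$ the averaged horizontal velocity. In one dimension, and in terms of $q=h\partial_x\phi$, this is the Boussinesq--Abbott system with its dispersive term multiplied by $h$. An existence theorem for such a model captures the effects it was designed for only if it reaches the time scale $1/\eps$; without boundaries, we refer to \cite{SautXu}.

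\medbreak

The classical theory of floating bodies is linear \cite{John,LP}. In order to retain nonlinear effects at a reasonable cost, Lannes \cite{Lannes} proposed to couple the bodies to a shallow water model, the pressure on the hull being a Lagrange multiplier. The intended applications, such as ships or farms of wave energy converters, involve two horizontal dimensions, several bodies, all their degrees of freedom, and hulls along which the contact line slides. When dispersion is neglected, the equations are hyperbolic and several of these features have been treated. Iguchi and Lannes solved the one dimensional problem with moving contact points \cite{IL1}. In two dimensions, after the axisymmetric study of Bocchi \cite{Bocchi}, they proved well-posedness for a fixed obstacle with vertical walls \cite{IL2}, and a priori estimates for a fixed obstacle with a moving contact line \cite{IL3}.

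Much less is known with dispersion. Bresch, Lannes and M\'etivier \cite{BLM} reached the time scale $1/(\eps+\mu)$ in one dimension, for a fixed obstacle with vertical walls and under compatibility conditions on the data. Beck and Lannes \cite{BL} allowed the object to move vertically. Their existence time is not uniform in $\mu$, and their estimates for the linearized equations, which require a control of traces, hold over times $\eps^{-1/2}$; they asked whether this limitation is intrinsic. Their model was simulated in \cite{BLW} and extended to an axisymmetric heaving cylinder in \cite{BCM}, again with an existence time that shrinks with $\mu$. The case of non vertical walls is listed as open in \cite{IL3}, even in one dimension. We are not aware of any result either for two dimensional configurations without symmetry, or for horizontal motions of floating bodies.

\medbreak

This paper removes these restrictions simultaneously for the system \eqref{Bous}. We consider any finite array of smooth bodies in two horizontal dimensions, each with vertical walls or a sloping hull, and free in surge, sway, heave, roll, pitch and yaw. The main result, Theorem \ref{main}, states that for every $k\geq1$ the solutions issued from prepared data exist and remain uniformly bounded for
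$$
0\leq t\leq \frac{T}{\eps+\kappa^{2k}}.
$$
This is the time scale $1/\eps$ in the Boussinesq regime, and in every regime where $\eps$ is bounded from below by a power of $\mu$.

Near a moving contact line, one has to decide what $\dt^2\eta$ means in \eqref{Bous}. We differentiate in coordinates that follow the contact line. This changes the equations by $O(\eps\mu)$, only near the bodies, and preserves their variational structure. It should be stressed that the theorem concerns this member of the Boussinesq family. We do not treat the Boussinesq--Abbott system itself, nor the justification of the model from the Euler equations.

\medbreak

The main obstacle is the following. In a hyperbolic problem one estimates time derivatives first and trades them for space derivatives. Here this requires the inversion of $1+\kappa^2\dt^2$, as observed in \cite{BLM}, and the exchange costs derivatives or negative powers of $\kappa$. On the other hand, straightening a free boundary puts the gradient of the unknown surface in the coefficients, which seems to forbid any such loss. The proof rests on three ingredients.
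\begin{itemize}
\item The \emph{hull} is straightened once and for all, by a volume preserving change of the three space variables. This is a relative of the partial hodograph transform of \cite{MT}. Combined with an even reflection, it fixes the contact line through a map that depends pointwise on the elevation, so that no trace has to be estimated.
\item The gradient of this map occurs only in expressions $f\nabla g$ that matter modulo gradients. In every term of Leibniz' formula, the space derivative can thus be moved to the less differentiated factor. This is Alinhac's good unknown \cite{Alinhac} corrected at all orders, in the manner of a paraproduct \cite{Bony}; a second order correction is used in \cite{IL3}. The estimates on time derivatives then close without loss, and with a factor $\eps$.
\item Each space derivative solves a symmetric system of oscillators of frequency about $1/\kappa$, nonlocal in the case of tangential derivatives. A crude bound, linear in time, becomes uniform at the price of $2k$ time derivatives.
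\end{itemize}
The losses are absorbed by giving different weights to the various derivatives, as is done for characteristic boundary problems \cite{Gues}. The reduction to an ODE and the order in which the derivatives are estimated come from \cite{BLM,BL}.

\subsection{Organization of the paper}

The model is derived in Section \ref{sectmodel}. In Section \ref{sectWP} we reduce it to an ODE, state the main theorem, and give two classes of data to which it applies. Section \ref{sectUE} contains the uniform estimates and the proof of the theorem.

\subsection{Notations}

At equilibrium the bodies cover smooth, bounded, connected open sets $\cI_1,\dots,\cI_N\subset\RR^2$ with disjoint closures. Their union $\cI$ is the \emph{interior region}, $\Gamma=\partial\cI$, and $\cE=\RR^2\setminus\overline\cI$ is the \emph{exterior region}.
\begin{itemize}
\item We write $a^\perp=(-a_2,a_1)$ and $\curl a=\partial_1a_2-\partial_2a_1$, so that $\curl a^\perp=\dv a$.
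\item Near $\Gamma$ we use the signed distance $\nu$, positive in $\cE$, and the arclength $\vartheta$ of the nearest point of $\Gamma$. With $\bn=\nabla\nu$, one has $\partial_\nu=\bn\cdot\nabla$ and $\partial_\vartheta=\gamma\,\bn^\perp\cdot\nabla$ for a smooth $\gamma>0$.
\item $\HH^s=H^s(\cE)\times H^s(\cI)$, and \emph{smooth} means in $\HH^s$ for all $s$. The norms of $L^2$ and $L^\infty$ are $\abs\cdot_2$ and $\abs\cdot_\infty$. Derivatives are taken on each side of $\Gamma$, unless an equation is said to hold in $\mathcal D'(\RR^2)$. Integrals are over $\RR^2$ unless otherwise stated.
\item For a change of variables $\Phi$, we set $J=\det\rd\Phi$, $\nabla^\Phi=\rd\Phi^{-\rm T}\nabla$ and $\Phi^*a=\rd\Phi^{\rm T}a=\sum_la_l\nabla\Phi_l$. Then
\begin{equation}\label{piola}
\Phi^*(a^\perp)=(J\,\rd\Phi^{-1}a)^\perp,\qquad \curl\Phi^*a=J\curl^\Phi a .
\end{equation}
\end{itemize}

\section{Derivation of the wave-structure equations}\label{sectmodel}

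We describe the bodies in \S\ref{sectbodies} and the surface of the water in \S\ref{sectsurf}. The equations are obtained in \S\ref{secteq} from a variational principle of Luke's type \cite{Luke}; such principles have been used for floating bodies in non dispersive shallow water in \cite{MSTT,IW}.

\subsection{The bodies}\label{sectbodies}

The bottom is flat, at depth $1$. The equilibrium depth under the bodies is a positive function $h_{\rm eq}$, smooth in a neighborhood of $\overline\cI$. Each body is of one of two types:
\begin{itemize}
\item \emph{wall-sided}: $h_{\rm eq}<1$ on $\partial\cI_i$, and the body has vertical walls there;
\item \emph{sloping}: $h_{\rm eq}=1$ and $\partial_\nu h_{\rm eq}>0$ on $\partial\cI_i$, and the graph of $h_{\rm eq}$ also describes the hull just above the waterline.
\end{itemize}
We fix cutoffs $\chi_i$ with disjoint supports, equal to $1$ near $\overline{\cI_i}$, and a bounded open set $\cO$ containing these supports. It can be an arbitrarily small neighborhood of $\overline\cI$.

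The horizontal translations and the yaw angles form a vector $Z\in\RR^{3N}$, and we write $\dot Z=\eps V$. The corresponding kinetic energy is $\frac12\mh V\cdot V$, with $\mh$ a positive definite matrix. For small $Z$, let $\Psi(Z,\cdot)$ be a smooth family of area preserving diffeomorphisms of $\RR^2$, with $\Psi(0,\cdot)={\rm id}$, equal to the rigid displacement of the $i$-th body near $\overline{\cI_i}$ and to the identity outside the supports of the $\chi_i$. It is obtained by multiplying the stream functions of the rigid motions by $\chi_i$ and composing the flows. We label the physical point $\Psi(Z(t),x)$ by $x$, so that the bodies do not move horizontally in this variable, and set
$$
G=\rd\Psi^{-1}\rd\Psi^{-\rm T},\qquad W=\rd\Psi^{-1}\partial_Z\Psi .
$$
The columns of $W$ are divergence free, and $G=I$ near $\overline\cI$.

In shallow water the roll and pitch angles are small. Together with heave, we therefore describe them by a vertical displacement $\eps\delta(t,x)$ of the hulls that is affine on each body:
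$$
\delta(t,\cdot)\in\cR:={\rm span}\{\chi_i,\ \chi_ix_1,\ \chi_ix_2;\ 1\leq i\leq N\}.
$$
The corresponding kinetic energy is $\frac{\kappa^2}2\mv(\dot\delta,\dot\delta)$, with $\mv$ a scalar product on $\cR$. The factor $\kappa^2$ is the physical scaling of the vertical inertia (see the appendix of \cite{BL}). We allow an external force $f(t)\in\cR^*$, smooth in time. Any degree of freedom can be blocked by deleting the corresponding coordinate, so that fixed obstacles are included.

Finally, we fix $\nu_0>0$ so small that on a neighborhood of $\{\abs\nu\leq2\nu_0\}$ the coordinates $(\vartheta,\nu)$ are smooth, $h_{\rm eq}$ is defined and $G=I$. We denote by $\cU$ the part of $\{\abs\nu<\nu_0\}$ that surrounds the waterlines of the sloping bodies.

\subsection{The surface and the contact lines}\label{sectsurf}

Take a vector field $\mathbf e\in C_c^\infty(\cU)$ with $\mathbf e\cdot\nabla h_{\rm eq}=1$ near $\Gamma\cap\cU$, and let $X_0(y,\xi)$ be its flow. For small $z$, define $\Xi(y,z)$ and $X(y,z)$ by
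$$
z=\int_0^{\Xi}\det\partial_yX_0(y,\xi)\,\rd\xi,\qquad X=X_0(y,\Xi).
$$
The map $(y,z)\mapsto(X,\Xi)$ has Jacobian $1$. It is the identity for $z=0$ and for $y$ outside the support of $\mathbf e$, and it sends a vertical cylinder onto the hull:
\begin{equation}\label{hull}
h_{\rm eq}(X(y,z))=1+\Xi(y,z)\qquad(y\in\Gamma\cap\cU).
\end{equation}

The free surface, measured relative to the displacement $\eps\delta$, is represented as the image by this map of a graph $z=\eps\rho(t,y)$ over the \emph{fixed} domain $\cE$. We extend $\rho$ by zero to $\cI$, and denote by $\bar\rho$ its extension to $\cE\cup\cU$ that is even in $\nu$ on $\cU$. We set
$$
\Phi(t,y)=X(y,\eps\bar\rho(t,y))=:y+\eps\varphi(t,y),
$$
where $\varphi$ is continuous and supported in $\cU$. The depth at the point $x=\Phi(t,y)$ is then
\begin{equation}\label{defh}
h=1+\eps\eta=\eps\,\delta\circ\Phi+\begin{cases}1+\Xi(y,\eps\rho)&\mbox{if } y\in\cE,\\ h_{\rm eq}\circ\Phi&\mbox{if } y\in\cI.\end{cases}
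\end{equation}
The contact line is $\Phi(t,\Gamma)$. By \eqref{hull}, $h$ is continuous across it on the sloping hulls. The configuration is encoded in the single function
$$
\zeta=\rho+\delta\in\cH:=L^2(\cE)\oplus\cR ,
$$
and $\abs\zeta_2$ is equivalent to $\abs\rho_2+\abs\delta$. We fix $c_0>0$ such that, whenever
\begin{equation}\label{domain}
\eps\abs\zeta_{\HH^4}<c_0\quad\mbox{ and }\quad\abs Z<c_0,
\end{equation}
the above objects are defined, $\abs{\rd\Phi-I}\leq\frac12$, and $h$ has a fixed positive lower bound.

From now on, all fields (including $G$ and $W$) are composed with $\Phi$ and seen as functions of $(t,y)$. The elements of $\cR$ are the exception: for them the composition is always written.

\begin{lemma}\label{lemvar}
Let $h'$ and $\Phi'$ be the variations of $h$ and $\Phi$ at fixed $y$ caused by variations $\bar\rho'$ of $\bar\rho$ and $\delta'$ of $\delta$. Let $\rho'={\bf 1}_\cE\bar\rho'$ and $\zeta'=\rho'+\delta'$. Then
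$$
h'-\Phi'\cdot\nabla^\Phi h=\eps J^{-1}\cT\zeta',\qquad\mbox{where}\quad \cT\zeta':=\rho'+J\,\delta'\circ\Phi .
$$
\end{lemma}
\begin{proof}
The operation on the left annihilates fixed functions of $\Phi$, so only the term $H=\Xi(y,\eps\rho)$ on $\cE$ has to be examined. The map $(y,z)\mapsto(X,\Xi)(y,z+\eps\rho(y))$ has Jacobian $1$. At $z=0$ this reads $J(\Xi_z-X_z\cdot\nabla^\Phi H)=1$, and we multiply by $\eps\rho'/J$.
\end{proof}

\subsection{The equations of motion}\label{secteq}

Let $\phi(t)\in H^1(\RR^2)$ be the velocity potential. We define
\begin{equation}\label{defvp}
v=\nabla^\Phi\phi,\qquad p=-\dt\phi+v\cdot\dt\Phi,
\end{equation}
so that $-p$ is the time derivative of $\phi$ at fixed $x$, and
$$
b=Gv-WV,\qquad Q=hb,\qquad \beta=\tfrac12Gv\cdot v-v\cdot WV .
$$
Thus $b$ and $Q$ are the velocity and the discharge relative to the frame of the bodies.

If $\eta_0$ is the equilibrium value of $\eta$, Archimedes' principle gives the potential energy of the fluid and the bodies as $\frac12\int(\eta^2-\eta_0^2)\rd x-\int\eta_0\delta\,\rd x$. It equals $\frac12\int\delta^2$ when $\rho=0$, and its derivative with respect to $\rho$ is $\eta$ by Lemma \ref{lemvar}. It is therefore
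$$
\mfE_{\rm pot}=\frac12\int\delta^2+\int_\cE\int_0^{\rho}\Big(\frac1\eps\Xi+\delta\circ X\Big)(y,\eps z)\,\rd z\,\rd y,
$$
and its derivative with respect to $\delta$ is the linear form
$$
\mathfrak h(r)=\int\delta r+\int_\cE\int_0^\rho r(X(y,\eps z))\,\rd z\,\rd y\qquad(r\in\cR).
$$
The dispersive term of \eqref{Bous} comes from the vertical kinetic energy $\frac{\kappa^2}2\int(\dt\eta)^2$ of the fluid, which we evaluate as $\frac{\kappa^2}2\int_\cE(\dt\zeta)^2\rd y$. Under the bodies, dispersion is kept only as a contribution to the inertia $\mv$, as is the case in \cite{BL}. Endowing $\cH$ with the scalar product $\ip{\zeta_1}{\zeta_2}=\int_\cE\zeta_1\zeta_2+\mv(\delta_1,\delta_2)$, we arrive at the Lagrangian
$$
\int\big(\phi\,\cT\dt\zeta-h\beta J\big)\rd y+\frac12\mh V\cdot V+\frac{\kappa^2}2\ip{\dt\zeta}{\dt\zeta}-\mfE_{\rm pot}+f(\delta).
$$
In the variable $x$, its first term is $\int(\phi\,\dt\eta-h\beta)\rd x$. Varying $\phi$, $\rho$, $\delta$ and $Z$ in this form, and using Lemma \ref{lemvar}, gives the \emph{wave-structure equations}
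\begin{align}
\label{mass}&\cT\dt\zeta+\curl\Phi^*Q^\perp=0&&\mbox{in }\mathcal D'(\RR^2),\\
\label{bern}&\kappa^2\dt^2\zeta+\eta+\eps\beta=p&&\mbox{in }\cE,\\
\label{vert}&\kappa^2\ip{\dt^2\zeta}{r}+\mathfrak h(r)=\int(p-\eps\beta)\cT r+f(r)&&\mbox{for all }r\in\cR,\\
\label{hor}&\dot Z=\eps V,\qquad \dot P=-\eps\int h\,\partial_Z\beta\,J,&&P:=\mh V+\int hW^{\rm T}v\,J .
\end{align}
Note that \eqref{mass} contains the continuity of the normal discharge. On a sloping hull $h$ and $\phi$ are continuous as well, and hence so are $v$, $Q$ and $p$.

\begin{remark}
The coordinates $\Psi$ and $\Phi$ affect the physical content of the equations only through the terms in $\kappa^2$. Since $\zeta=\eta+O(\eps)$ in $\cE$ and the coordinates move at speed $O(\eps)$, equations \eqref{mass}--\eqref{bern} are \eqref{Bous} up to $O(\eps\kappa^2)$. They are exactly \eqref{Bous} outside $\cO$, and in all of $\cE$ if the bodies are wall-sided and do not move horizontally. In this last case, \eqref{vert} reduces by \eqref{bern} to Newton's law $\kappa^2\mv(\ddot\delta,r)=\int_\cI(p-\eps\beta-\delta)r+f(r)$, and the continuity of $p$ is, up to $O(\eps\kappa^2)$, the boundary condition on the pressure found in \cite{BL}. For $\kappa=0$ and fixed bodies, one recovers the models of \cite{IL2,IL3}.
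\end{remark}

\begin{proposition}\label{propNRJ}
For smooth solutions, the energy
$$
\mfE=\frac12\int hGv\cdot v\,J+\frac12\mh V\cdot V+\frac{\kappa^2}2\ip{\dt\zeta}{\dt\zeta}+\mfE_{\rm pot}
$$
satisfies $\frac{d}{dt}\mfE=f(\dot\delta)$.
\end{proposition}
\begin{proof}
Multiply \eqref{bern} by $\dt\rho$, integrate, and add \eqref{vert} with $r=\dot\delta$. In the variable $x$ one has $\dt\eta=-\dv Q$ and $\dt v=-\nabla p$, so that
$$
\frac d{dt}\Big(\frac{\kappa^2}2\ip{\dt\zeta}{\dt\zeta}+\mfE_{\rm pot}\Big)-f(\dot\delta)=\int(p-\eps\beta)\dt\eta\,\rd x=-\int(Q\cdot\dt v+\beta\,\dt h)\rd x .
$$
Since $h\beta$ is continuous wherever the contact line moves, the last integral equals $\frac d{dt}\int h\beta\,\rd x+\dot V\cdot(P-\mh V)+V\cdot\dot P$ by \eqref{hor}. This is the derivative of the first two terms of $\mfE$.
\end{proof}

\begin{remark}
If the Eulerian term $\kappa^2\dt^2\eta$ were kept up to the contact line, the energy balance would contain the additional term $\frac{\kappa^2}2\int_{\Gamma(t)}U(\dt\eta)^2$, where $U$ is the speed at which the exterior region expands. This term has no sign and is not controlled by the energy, which is the reason for our choice.
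\end{remark}

\section{Well-posedness of the wave-structure equations}\label{sectWP}

We first solve the equations for fixed $\eps$ and $\kappa$ in \S\ref{sectODE}. The large time result is stated in \S\ref{sectmain}, and its assumption is checked in two situations in \S\ref{sectdata}.

\subsection{Reduction to an ODE}\label{sectODE}

We need two classical elliptic estimates.

\begin{lemma}\label{lemell}
Let $s\geq3$ and $1\leq l\leq s$ be integers.\\
{\bf i.} Let $a\in I+\HH^s$ be symmetric and uniformly positive. If $u\in H^1(\RR^2)$ solves $\dv(a\nabla u-F)=g$ in $\mathcal D'(\RR^2)$, with $F\in\HH^l$ and $g\in\HH^{l-1}$, then $u\in\HH^{l+1}$ and
$$
\abs u_{\HH^{l+1}}\leq C\big(\abs F_{\HH^l}+\abs g_{\HH^{l-1}}+(1+\abs{a-I}_{\HH^s})\abs u_{\HH^l}\big).
$$
{\bf ii.} Let $\Phi$ be continuous, with $\abs{\rd\Phi-I}\leq\frac12$ and $a=\rd\Phi^{-1}\in I+\HH^s$. If $u\in H^1(\RR^2)^2$ and $F=(\dv^\Phi u,\curl^\Phi u)\in\HH^l$, the same conclusion holds with $g=0$.\\
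The constant depends only on the ellipticity and on the norm of $a-I$ in $\HH^{\max(3,s-1)}$.
\end{lemma}
\begin{proof}
This is the method of translations, by induction on $l$. The $H^1$ estimate is coercivity in the first case, and the identity $\abs{\nabla u}_2^2=\abs{\dv u}_2^2+\abs{\curl u}_2^2$, written in the variable $x=\Phi(y)$, in the second. One applies it to difference quotients tangent to $\Gamma$, using $\abs{[\partial^\alpha,a]w}_2\leq C\abs{a-I}_{\HH^s}\abs w_{\HH^{l-1}}$ for $\abs\alpha\leq l$. The remaining derivatives are given by the equations on each side of $\Gamma$, which is not characteristic.
\end{proof}

We introduce the momentum conjugate to $\zeta$,
$$
\pi=\kappa^2\dt\zeta+\cT^*\phi\in\cH,
$$
where $\cT^*:L^2(\RR^2)\to\cH$ is the adjoint of $\cT$ for $\ip\cdot\cdot$. Note that $\cT^*g=g$ on $\cE$, and that the component of $\cT^*g$ in $\cR$ is given by integrals of $g$ against functions supported in $\cO$. We also set
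\begin{equation}\label{defaW}
\ba=Jh\,\rd\Phi^{-1}G\,\rd\Phi^{-\rm T},\qquad \bW=Jh\,\rd\Phi^{-1}W .
\end{equation}

\begin{proposition}\label{propODE}
Let $\eps,\kappa\in(0,1]$ and $s\geq4$. Equations \eqref{mass}--\eqref{hor} are equivalent to an ODE for $(\zeta,\pi,Z,P)$, with a smooth vector field on the open subset \eqref{domain} of $(\cH\cap\HH^s)^2\times\RR^{6N}$. Smooth data in this set generate a unique maximal solution, which is $C^\infty$ in time with smooth values. If its existence time is finite, it leaves every set of the form
\begin{equation}\label{cont}
\eps\abs\zeta_{\HH^4}\leq c_0/2,\qquad\abs Z\leq c_0/2,\qquad\abs\pi_{\HH^4}+\abs P\leq R .
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1.} The potential. By the definitions of $\pi$ and $P$,
\begin{equation}\label{vel}
\dt\zeta=\kappa^{-2}(\pi-\cT^*\phi),\qquad V=\mh^{-1}\Big(P-\int\bW^{\rm T}\nabla\phi\Big).
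\end{equation}
By \eqref{piola}, equation \eqref{mass} reads $\cT\dt\zeta+\dv(\ba\nabla\phi-\bW V)=0$. It thus means that, for all $\phi_1\in H^1(\RR^2)$,
\begin{equation}\label{weak}
\mathfrak b(\phi,\phi_1)=\kappa^{-2}\int\phi_1\cT\pi+\mh^{-1}P\cdot\int\bW^{\rm T}\nabla\phi_1,
\end{equation}
where
$$
\mathfrak b(\phi,\phi_1)=\kappa^{-2}\ip{\cT^*\phi}{\cT^*\phi_1}+\int\ba\nabla\phi\cdot\nabla\phi_1+\mh^{-1}\int\bW^{\rm T}\nabla\phi\cdot\int\bW^{\rm T}\nabla\phi_1 .
$$
This form is coercive on $H^1(\RR^2)$, uniformly in $\kappa$, by Poincar\'e's inequality
\begin{equation}\label{poinc}
\abs\phi_2\leq C\big(\abs\phi_{L^2(\cE)}+\abs{\nabla\phi}_2\big).
\end{equation}
Since $\ba-I$, $J-1$ and $\bW$ belong to $\HH^{s-1}$, Lemma \ref{lemell} shows that the solution lies in $\HH^s$. It is obtained by inverting an isomorphism that depends smoothly on $(\zeta,Z)$. Hence $\phi,\dt\zeta\in\HH^s$, $v\in\HH^{s-1}$ and $V$ are smooth functions of $(\zeta,\pi,Z,P)$.

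\noindent
{\bf Step 2.} The velocity belongs to $\HH^s$. The mechanism is that of \cite{EM}. Let $\chi_*\in C_c^\infty(\cU)$ be equal to $1$ near the support of $\mathbf e$. On the support of $1-\chi_*$ one has $\Phi={\rm id}$, and the coefficients $\ba=hG$ and $\bW=hW$ have the regularity $\HH^s$. Therefore $(1-\chi_*)\phi\in\HH^{s+1}$, with smooth dependence.

In $\cU$, the function $h$ is Lipschitz and $G=I$. Interior regularity in the variable $x$ gives $v\in H^1_{\rm loc}(\cU)$, with
$$
\curl^\Phi v=0,\qquad h\dv^\Phi v=-J^{-1}\cT\dt\zeta-b\cdot\nabla^\Phi h .
$$
The right-hand side has the regularity $\HH^{s-1}$, so $\chi_*v\in\HH^s$ by Lemma \ref{lemell}. The dependence is again smooth. Indeed, the operator $u\mapsto(u,\dv^\Phi u,\curl^\Phi u)$ from $H^1(\RR^2)\cap\HH^s$ to $\HH^{s-1}$ is bounded from below and smooth in $\Phi$, so it has a smooth left inverse.

\noindent
{\bf Step 3.} Conclusion. Identifying linear forms on $\cH$ with elements of $\cH$, and using \eqref{defvp}, we can write \eqref{bern}--\eqref{vert} as
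\begin{equation}\label{eqpi}
\dt\pi=\cT^*(v\cdot\dt\Phi-\eps\beta)+(\dt\cT)^*\phi-\rd\mfE_{\rm pot}+f .
\end{equation}
On $\cE$ the right-hand side equals $\eps\, v\cdot X_z\,\dt\rho-\eps\beta-\eta$, and its other component is finite dimensional. By the first two steps, \eqref{vel}, \eqref{eqpi} and \eqref{hor} form an ODE with a smooth vector field, and the Cauchy--Lipschitz theorem applies.

For $s=4$ this field is bounded on the sets \eqref{cont}, locally in time, which gives the continuation criterion. For $s\geq5$, Lemma \ref{lemell} and Moser's estimates bound its norm by $C(1+\abs{(\zeta,\pi)}_{\HH^s})$, where $C$ depends on the norm of the state at the level $s-1$ only. By Gronwall's lemma and induction on $s$, the existence time does not depend on $s$.
\end{proof}

\subsection{Large time existence}\label{sectmain}

Let $\chi=\chi(\nu)$ be a cutoff equal to $1$ for $\abs\nu\leq\nu_0$ and supported in $\{\abs\nu<2\nu_0\}$. The vector fields
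$$
L_0=\chi\partial_\nu,\qquad L_1=\chi\partial_\vartheta,\qquad L_2=(1-\chi)\partial_1,\qquad L_3=(1-\chi)\partial_2
$$
generate all derivatives, and only $L_0$ is transverse to $\Gamma$. Given an integer $k\geq1$, we set
$$
\sigma=2k+3
$$
and give the weight $1$ to $\dt$, the weight $\sigma$ to $L_1,L_2,L_3$, and the weight $2\sigma$ to $L_0$. A \emph{word} $D$ is a product of these five letters, and its weight $\abs D$ is the sum of their weights. We define
$$
\bu=(\rho,v,\delta,\dot\delta,V),\qquad \tn{\bu(t)}_m=\sum_{\abs D\leq m}\abs{D\bu(t)}_2 .
$$
Here the last three components are seen as vectors of coordinates, measured in Euclidean norm and annihilated by the $L_i$. The quantity $\tn{\bu(0)}_m$ is computed from the data and $f$ through the ODE. By Sobolev's embedding,
\begin{equation}\label{sob}
\abs{D\bu}_\infty\leq C\tn\bu_{\abs D+4\sigma}.
\end{equation}

\begin{theorem}\label{main}
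Let $k\geq1$, $n\geq14\sigma$ and $M\geq1$. There exist $\eps_0,T,K>0$, depending only on these numbers and on the objects fixed in Section \ref{sectmodel}, with the following property. For all $\eps\in(0,\eps_0]$ and $\kappa\in(0,1]$, if smooth data with $Z(0)=0$ and the force satisfy
\begin{equation}\label{prep}
\tn{\bu(0)}_{n+\sigma}+\abs f_{W^{n,1}(\RR^+)}\leq M,
\end{equation}
then the solution of \eqref{mass}--\eqref{hor} exists and satisfies
$$
\tn{\bu(t)}_n\leq K\qquad\mbox{ for }\quad0\leq t\leq\frac T{\eps+\kappa^{2k}} .
$$
In particular, the existence time is at least $T/(2\eps)$ if $\eps\geq\kappa^{2k}$.
\end{theorem}

\begin{remark}
Over this interval the contact lines are the smooth curves $\Psi(Z(t),\Phi(t,\Gamma))$. They stay at distance $O(\eps)$ from the waterlines drawn on the bodies, and the surface remains transverse to the hulls. The horizontal drift $Z(t)$ is only bounded by $TK$, so it need not be small with $\eps$.
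\end{remark}

\begin{remark}
We call \emph{prepared} the data that satisfy \eqref{prep} uniformly in $\kappa$. This is the bounded derivative principle of Kreiss \cite{Kreiss}, and it plays the role of the compatibility conditions of \cite{BLM}. For general data, the time derivatives at $t=0$ contain negative powers of $\kappa$; the instantaneous release of a body, for instance, is not covered. No attempt has been made to lower $n$.
\end{remark}

\subsection{Two classes of prepared data}\label{sectdata}

The following proposition covers the diffraction of an arbitrary smooth incident wave by the array, and the return to equilibrium after a smooth release.

\begin{proposition}
In each of the following cases, and for all $k$ and $n$, condition \eqref{prep} holds with $M$ independent of $\kappa\in(0,1]$ and of small $\eps$.\\
{\bf i.} The bodies are initially at rest at equilibrium, $f=0$, and the initial values $\zeta^{\rm in},\phi^{\rm in}$ of $\zeta,\phi$ are fixed functions of $H^\infty(\RR^2)$ that vanish on $\cO$.\\
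{\bf ii.} The fluid is at rest, the bodies are held at a displacement $\delta_0\in\cR$ by a force $f_0$, and $f=\theta(t)f_0$ with $\theta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$.
\end{proposition}
\begin{proof}
In the second case, the implicit function theorem provides a compactly supported $\rho_0$, bounded in all norms, such that $\Xi(y,\eps\rho_0)+\eps\delta_0(X(y,\eps\rho_0))=0$ on $\cE$. With $\pi=0$, $P=0$ and $f_0=\mathfrak h$, the solution is stationary near $t=0$, and the result follows.

In the first case, the data of the ODE are $\zeta^{\rm in}$, $Z=P=0$ and $\pi=\phi^{\rm in}-\kappa^2\dv(h^{\rm in}\nabla\phi^{\rm in})$, with $h^{\rm in}=1+\eps\zeta^{\rm in}$. Say that a family of functions is \emph{remote} if, for every $l$, it is the sum of a family bounded in $H^l(\RR^2)$ and vanishing on $\cO$, and of a family of size $O(\kappa^l)$ in $\HH^l$. This class is stable under derivatives and under multiplication by families bounded with all their derivatives. Its elements are $O(\kappa^\infty)$ on $\cO$.

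Denote by a subscript $i$ the $i$-th time derivative at $t=0$. Assume that $\zeta_i,\pi_i$ are remote and $Z_i,P_i=O(\kappa^\infty)$ for $i\leq j$, and that $\phi_i$ is remote for $i<j$; this is true for $j=0$. Differentiating \eqref{weak} $j$ times at $t=0$, we find that for every test function $\widetilde\phi$,
$$
\mathfrak b(\phi_j,\widetilde\phi)=\int\big(\kappa^{-2}g\,\widetilde\phi+F\cdot\nabla\widetilde\phi\big),
$$
with $g$ and $F$ remote. Let $g^\flat,F^\flat$ be their parts vanishing on $\cO$, in a decomposition of very high order. On functions vanishing on $\cO$, the operator associated with $\mathfrak b$ is $\kappa^{-2}-\dv(h^{\rm in}\nabla\cdot)$. The function
$$
\sum_{i=0}^{i_0}\big(\kappa^2\dv(h^{\rm in}\nabla\,\cdot\,)\big)^i\big(g^\flat-\kappa^2\dv F^\flat\big)
$$
is therefore bounded, vanishes on $\cO$, and solves the problem up to an error $O(\kappa^{2i_0})$ in $\HH^l$. By coercivity and Lemma \ref{lemell}, solving the problem in $\HH^l$ costs a power of $\kappa^{-1}$ that depends on $l$ only. As $i_0$ is arbitrary, $\phi_j$ is remote.

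It follows that $v_j$ is remote and, by \eqref{vel}, that $V_j$ and $\delta_{j+1}$ are $O(\kappa^\infty)$. Then $\rho_{j+1}$ is remote by \eqref{mass}, $\pi_{j+1}$ is remote by \eqref{eqpi}, and $Z_{j+1},P_{j+1}=O(\kappa^\infty)$ by \eqref{hor}. This completes the induction.
\end{proof}

\section{Uniform estimates}\label{sectUE}

This section contains the proof of Theorem \ref{main}. We identify the negligible terms in \S\ref{sectrem} and differentiate the equations in \S\ref{sectgood}. Time and space derivatives are estimated in \S\ref{secttime} and \S\ref{sectspace}, and the argument is concluded in \S\ref{sectend}.

We consider throughout a smooth solution on $[0,t_*]$ that satisfies \eqref{prep} and
\begin{equation}\label{boot}
(\eps+\kappa^{2k})t_*\leq T\leq1,\qquad \tn{\bu(t)}_n+\kappa\abs{\dt^{n+1}\zeta(t)}_2\leq K\quad\mbox{ on }[0,t_*].
\end{equation}
Constants $C$ are independent of $\eps,\kappa,t_*,M,K$, while constants $C_K$ may depend on $K$. Since $\eps_0$ and $T$ will be chosen after $K$, we may assume that $\eps(1+t_*)C_K\leq(\eps_0+T)C_K$ is as small as we wish. In particular, $\eps\abs\zeta_{\HH^4}$ and $\abs Z$ are smaller than $c_0/2$. All suprema are taken over $[0,t_*]$.

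\subsection{Remainders}\label{sectrem}

We fix a word $D=\dt^jS$, where $S$ contains no time derivative, in one of the following two cases:
\begin{itemize}
\item[(T)] $S$ is empty and $1\leq j\leq n$. We then set $\Lambda=0$.
\item[(S)] $S$ is not empty, and $\abs S\leq m$, $\abs D\leq m+2k$ for a given $m\leq n$. We then set $\Lambda=1+\sup\tn\bu_{m-1}$.
\end{itemize}
Let $\Sigma_j=\sum_{i\leq j}\sup\abs{\dt^iS\bu}_2$. We say that $R$ is a \emph{remainder}, and write $R\approx0$, if
\begin{equation}\label{defrem}
\sup\big(\abs R_2+\abs{\dt R}_2\big)\leq C\Lambda+\eps C_K(1+\Sigma_j).
\end{equation}
The same definition is used for functions of time only. In case (T) the right-hand side is just $\eps C_K$. Remainders are stable under time independent bounded operators, and under multiplication by functions $c$ with $\abs c_\infty+\abs{\dt c}_\infty\leq C$.

A function is called \emph{admissible} if it has the form $F=\eps^{-1}\mathcal F(y,Z,\eps\bu)$, where $\mathcal F$ is smooth up to $\Gamma$ on each side, vanishes for $\bu=0$, and depends only on $(\eps\rho,\eps v)$ for large $y$. In this definition $\rho$ is replaced by $\bar\rho$ in $\cU$. This is harmless because the only nonzero space letters in $\cU$ are $\partial_\nu$ and $\partial_\vartheta$, so that any word applied to $\bar\rho$ is, up to a sign, the reflection of the same word applied to $\rho$. The functions $v$, $\zeta$, $\varphi$, $Q$, $\eps\beta$, $hW^{\rm T}v$ and ${\bf 1}_\cE\eta$ are admissible.

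For any function $F$ of $(y,Z,\bu)$, we define its variation and the associated good unknown by
$$
F'=\partial_\bu F\cdot D\bu,\qquad F^\star=F'-\Phi'\cdot\nabla^\Phi F .
$$
Thus $\rho'=D\rho$, $v'=Dv$ and $\Phi'=\eps X_zD\bar\rho$, while $\delta'$, $\dot\delta'$ and $V'$ vanish in case (S). A subword is obtained by deleting letters. We say that a word $D_1$ is \emph{subordinate} if it is a proper subword of $D$ or if, in case (S), $\abs{D_1}\leq\abs D-\sigma+1$.

\begin{lemma}\label{lemrem}
Let $F,F_1,F_2$ be admissible.\\
{\bf i.} In case (S), $D_1F\approx0$ if $\abs{D_1}\leq\abs D-\sigma+1$.\\
{\bf ii.} One has $\eps\,D_1F_1\,D_2F_2\approx0$ if $D_1$ is subordinate and $\abs{D_2}\leq\frac12\abs D+2\sigma+1$.\\
{\bf iii.} One has $DF\approx F'$.
\end{lemma}
\begin{proof}
Write $F=c(y,Z,\eps\bu)\bu$ and recall that $\dot Z=\eps V$. For any word $E$, the function $EF$ is a sum of terms
\begin{equation}\label{faa}
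\eps^{l-1}c(y,Z,\eps\bu)\,E_1\bu\cdots E_l\bu\qquad(l\geq1),
\end{equation}
where the $E_i$ are disjoint, possibly empty, subwords of $E$. If $l=1$, then $E_1$ contains all the time derivatives of $E$. Finite dimensional factors always come with a compactly supported coefficient. Since $n\geq14\sigma$, \eqref{sob} and \eqref{boot} give
\begin{equation}\label{low}
\abs{EF}_\infty+\abs{EF}_2\leq C_K\qquad\mbox{ if }\quad\abs E\leq n/2+3\sigma .
\end{equation}
If $\abs E\leq n+2k+1$, all the factors of \eqref{faa} but one are in this range, and the remaining one is estimated in $L^2$.

In the first point, $\abs{\dt D_1}\leq m+2k+2-\sigma=m-1$. The terms with $l=1$ are thus bounded by $C\Lambda$, and the others by $\eps C_K$.

A subordinate word $D_1$ is either of the kind just considered or of the form $\dt^iS$ with $i<j$. Every subword of $\dt D_1$ is then either of weight at most $n$ or of the form $\dt^iS$ with $i\leq j$. Hence $\abs{D_1F_1}_2+\abs{\dt D_1F_1}_2\leq C_K(1+\Sigma_j)$. As $\abs{\dt D_2}\leq n/2+3\sigma$, the second point follows from \eqref{low}.

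Finally, take $E=D$. The terms \eqref{faa} in which some $E_i$ is all of $D$ add up to $F'$. In the other terms with $l=1$ a space letter is missing, and the first point applies. Those with $l\geq2$ carry a factor $\eps$ and only involve proper subwords; they are treated as in the second point.
\end{proof}

\subsection{The differentiated equations}\label{sectgood}

For a smooth function $r$ on $\RR^2$, let
$$
\bk_r=\int_0^{\eps\bar\rho}\big(r(X)\,(\partial_yX)^{\rm T}X_z^\perp\big)(y,z)\,\rd z .
$$
This field is continuous and supported in $\cU$. Both $\eps^{-1}\bk_r$ and $\bk_{\dot\delta}$ are admissible. Since $\rd\Phi=\partial_yX+\eps X_z\otimes\nabla\bar\rho$ and $X_z\cdot X_z^\perp=0$, we have
\begin{equation}\label{eqk}
\bk_r'=(r\circ\Phi)\,\Phi^*(\Phi'^\perp),\qquad \curl\bk_r=J\,r\circ\Phi-r .
\end{equation}
For the second identity, both sides vanish when $\bar\rho=0$, and by \eqref{piola} they have the same derivative $J\dv^\Phi\big((r\circ\Phi)\Phi'\big)$ with respect to $\bar\rho$. We can thus rewrite \eqref{mass} as
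\begin{equation}\label{mass2}
\curl\omega=-\dt\zeta\quad\mbox{ in }\mathcal D'(\RR^2),\qquad\omega:=\Phi^*Q^\perp+\bk_{\dot\delta}.
\end{equation}

For a space letter $L=\bt\cdot\nabla$, the Lie derivative of a one-form $a$ is
\begin{equation}\label{cartan}
\cL_La=La+\textstyle\sum_la_l\nabla\bt_l=\nabla(\bt\cdot a)+(\curl a)\,\bt^\perp .
\end{equation}
We set $\cL_{\dt}=\dt$ and define $\cL_D$ by composition. The next lemma is the point where the loss of derivatives due to $\rd\Phi$ is avoided.

\begin{lemma}\label{lempull}
Let $a$ be an admissible vector field, continuous across $\Gamma\cap\cU$, and let
$$
[a]=\Phi^*\big(a^\star+(\curl^\Phi a)\,\Phi'^\perp\big).
$$
{\bf i.} If $D$ does not contain $L_0$, there is $\Theta\in C^\infty([0,t_*];H^1(\RR^2))$ such that
$$
\cL_D\Phi^*a\approx[a]+\nabla\Theta .
$$
In case (T), one has moreover $D(a\cdot\dt\Phi)\approx a'\cdot\dt\Phi-\dt a\cdot\Phi'+\dt\Theta$.\\
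{\bf ii.} If $D=D_0L_0$, then $D_0(\chi\curl\Phi^*a)\approx\bn^\perp\cdot[a]$ and $D_0(\chi\curl a)\approx\bn^\perp\cdot a'$.\\
{\bf iii.} In case (T), if $F$ is admissible, compactly supported and continuous across $\Gamma\cap\cU$, then $D\int FJ\approx\int F^\star J$.
\end{lemma}
\begin{proof}
From $\sum_l\Phi_l'\nabla^\Phi a_l=\Phi'\cdot\nabla^\Phi a-(\curl^\Phi a)\Phi'^\perp$, we get
\begin{equation}\label{bracket}
[a]=a'+\eps\sum_l\big(a_l'\nabla\varphi_l-\varphi_l'\nabla a_l\big).
\end{equation}

For the first point, $\Phi^*a=a+\eps\sum_la_l\nabla\varphi_l$ and Lie derivatives commute with the gradient. Hence
$$
\cL_D\Phi^*a=\cL_Da+\eps\sum_l\sum_{(D_1,D_2)}D_1a_l\,\nabla D_2\varphi_l,
$$
where $(D_1,D_2)$ runs over the splittings of $D$ into two complementary subwords. By Lemma \ref{lemrem}, $\cL_Da\approx Da\approx a'$. Define
$$
\Theta=\eps\sum_l\sum_{\abs{D_2}>\abs{D_1}}D_1a_l\,D_2\varphi_l .
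$$
This function is supported in $\cU$, and continuous across $\Gamma$ because all the letters are tangential. Subtracting $\nabla\Theta$ replaces $D_1a_l\nabla D_2\varphi_l$ by $-D_2\varphi_l\nabla D_1a_l$ whenever $\abs{D_2}>\abs{D_1}$. In every term, the gradient now falls on a factor differentiated by a word of weight at most $\abs D/2$. When $D_1$ and $D_2$ are both nonempty, the term is a remainder by Lemma \ref{lemrem}. The two extreme splittings give the sum in \eqref{bracket}, up to remainders. The same computation with $\dt$ in place of $\nabla$ gives the second formula.

For the second point, we use that $\chi=1$ on the support of $\varphi$ to write
\begin{align*}
\chi\curl a&=\bn^\perp\cdot L_0a-\gamma^{-1}\bn\cdot L_1a,\\
\chi\curl\Phi^*a&=\chi\curl a+\eps\gamma^{-1}\sum_l\big(L_0a_l\,L_1\varphi_l-L_0\varphi_l\,L_1a_l\big).
\end{align*}
Apply $D_0$. The terms where all of $D_0$ falls on a factor carrying $L_0$ give the announced expressions, by \eqref{bracket}. In the other terms, every word is either a proper subword of $D$, or a subword of $D_0L_1$, whose weight is $\abs D-\sigma$. These terms are remainders by Lemma \ref{lemrem}.

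For the third point, we write $J=1+\curl\bk_1$ and use Leibniz' formula. Whenever $\bk_1$ carries more time derivatives than $F$, we integrate by parts, which produces no boundary term. The intermediate terms are then remainders. The extreme ones are $\int DF\,J\approx\int F'J$ and
$$
-\int(\nabla F)^\perp\cdot D\bk_1\approx-\int(\nabla F)^\perp\cdot\Phi^*(\Phi'^\perp)=-\int J\,\Phi'\cdot\nabla^\Phi F,
$$
by \eqref{eqk} and \eqref{piola}.
\end{proof}

We now compute the principal parts. With $\ba$ and $\bW$ as in \eqref{defaW}, let
\begin{gather*}
\bg=\Phi^*v^\star,\qquad \bc=\rd\Phi^{-1}(\eps b-\dt\Phi),\qquad \bq=\ba\bg+\bc\rho'-\bW V',\\
\psi=Dp-v'\cdot\dt\Phi+\dt v\cdot\Phi',
\end{gather*}
and, on $\cE$,
$$
e=J^{-1}+\eps X_z\cdot\big(\nabla^\Phi(\eta+\eps\beta)+\dt v-\dt\Phi\cdot\nabla^\Phi v\big).
$$
By \eqref{low}, we have $C^{-1}\leq\ba\leq C$, $\abs\bW_\infty\leq C$, and
\begin{gather}
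\label{coef}\abs{(\bc,e-1)}_\infty+\abs{\dt(\ba,\bW,\bc,e)}_\infty\leq\eps C_K,\\
\label{equiv}C^{-1}\abs{(D\rho,Dv)}_2\leq\abs{(\rho',\bg)}_2\leq C\abs{(D\rho,Dv)}_2 .
\end{gather}

\begin{lemma}\label{lemsym}
One has $[v]=\bg$ and
\begin{align}
\label{flux}&[Q^\perp]+(\bk_{\dot\delta})'\approx\bq^\perp+\bk_{\dot\delta'},\\
\label{bernD}&\kappa^2\dt^2D\zeta+e\rho'+\delta'+\bc\cdot\bg-\eps\,v\cdot WV'\approx\psi\qquad\mbox{ in }\cE .
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from $\curl^\Phi v=0$. The operation $\star$ is a derivation that annihilates $G$ and $W$, and $h^\star=\eps(\rho'/J+\delta'\circ\Phi)$ by Lemma \ref{lemvar}. Therefore
$$
Q^\star=h(Gv^\star-WV')+h^\star b,\qquad\beta^\star=b\cdot v^\star-v\cdot WV' .
$$
Since $\delta'$ and $\dt\delta'=\dot\delta'$ are bounded by $CK$, we also have $\eps\,\delta'\circ\Phi\approx0$ and $\delta'\circ\Phi\approx\delta'$.

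By \eqref{mass}, $\dv^\Phi Q+\dot\delta\circ\Phi=-\dt\rho/J$, and moreover $\dt\rho\,\Phi'=\rho'\,\dt\Phi$. With \eqref{eqk}, this gives
$$
[Q^\perp]+(\bk_{\dot\delta})'=\Phi^*\big(Q^\star-J^{-1}\rho'\dt\Phi\big)^\perp+\bk_{\dot\delta'},
$$
and \eqref{flux} follows from \eqref{piola}.

Applying $D$ to \eqref{bern}, we get
$$
\kappa^2\dt^2D\zeta+(\eta+\eps\beta)'-v'\cdot\dt\Phi+\dt v\cdot\Phi'\approx\psi .
$$
We express the variations in terms of good unknowns, using that $\Phi'=\eps X_z\rho'$ on $\cE$ and that $\nabla^\Phi v$ is symmetric. Since $(\eps b-\dt\Phi)\cdot v^\star=\bc\cdot\bg$, this gives \eqref{bernD}.
\end{proof}

The same vector $\bc$ appears in $\bq$ and in \eqref{bernD}. This symmetry is the source of both energy estimates below.

\subsection{Time derivatives}\label{secttime}

\begin{proposition}\label{proptime}
On $[0,t_*]$, one has
$$
\sum_{j\leq n}\abs{\dt^j\bu}_2+\kappa\abs{\dt^{n+1}\zeta}_2\leq C\big(M+\sqrt{MK}\big).
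$$
\end{proposition}
\begin{proof}
{\bf Step 0.} The case $j=0$. Since $\mfE_{\rm pot}=\frac12\abs\zeta_2^2+O(\eps C_K)$ and $\int_0^{t_*}\abs{f(\dot\delta)}\leq CMK$, Proposition \ref{propNRJ} gives the bound for $\rho$, $v$, $\delta$ and $V$. On $\cI\setminus\overline\cU$ one has $\dot\delta=-\dv Q$, and the $H^{-1}$ norm on this set is a norm on $\cR$. Hence $\abs{\dot\delta}\leq C\abs Q_2$.

From now on we are in case (T), so that $D\zeta=\zeta'$, and the letter $R$ denotes remainders.

\noindent
{\bf Step 1.} The potential and the mass. We apply the first point of Lemma \ref{lempull} to the identities $\nabla\phi=\Phi^*v$ and $\dt\phi=-p+v\cdot\dt\Phi$. The function $\widetilde\phi=D\phi-\Theta$ belongs to $H^1(\RR^2)$ and satisfies
\begin{equation}\label{potD}
\nabla\widetilde\phi=\bg+R_1,\qquad-\dt\widetilde\phi\approx\psi .
\end{equation}
By the same lemma and \eqref{flux}, $D\omega\approx\bq^\perp+\bk_{\dot\delta'}$ modulo a gradient. Taking the curl and using \eqref{mass2} and \eqref{eqk}, we obtain
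\begin{equation}\label{massD}
\cT\dt\zeta'+\dv(\bq+R_2)=0\qquad\mbox{ in }\mathcal D'(\RR^2).
\end{equation}

\noindent
{\bf Step 2.} The pressure. Comparing $\dt\nabla\phi$ and $\nabla\dt\phi$ gives
\begin{equation}\label{gradp}
\nabla p=\sum_l\big(\dt\Phi_l\,\nabla v_l-\dt v_l\,\nabla\Phi_l\big),
\end{equation}
so that $\abs{\nabla\dt^ip}_2\leq C_K$ for $i\leq n/2$, by \eqref{low}. We claim that $\abs{\dt^ip}_2\leq C_K$ for $i\leq n-1$. On $\cE$ this follows from \eqref{bern} and \eqref{boot}, which settles the case $i=0$ by \eqref{poinc}. For $i\geq1$ we use \eqref{potD} with the word $\dt^i$. The function $-\dt\widetilde\phi$ differs from $\dt^ip$ by at most $C_K$ in $L^2$, and its gradient is bounded by $C_K$ because $i+1\leq n$. The claim follows from \eqref{poinc}.

\noindent
{\bf Step 3.} Newton's equations. We apply $D$ to \eqref{vert}, in which $\cT r=r+\curl\bk_r$. Leibniz' formula produces the commutator terms
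$$
\int\dt^i(p-\eps\beta)\,\curl\dt^{j-i}\bk_r\qquad(i<j).
$$
They are bounded by $\eps C_K\abs r$ thanks to Step 2, directly if $i>j/2$ and after an integration by parts otherwise. Moreover $\abs{D(p-\eps\beta)-\psi}_2\leq\eps C_K$, and $D\mathfrak h(r)=\int\zeta'r+O(\eps C_K)\abs r$ by Lemma \ref{lemrem}. Hence
\begin{equation}\label{vertD}
\kappa^2\ip{\dt^2\zeta'}{r}+\int\zeta'r=\int\psi\,\cT r+\dt^jf(r)+O(\eps C_K)\abs r .
\end{equation}
The function $h\,\partial_Z\beta$ is compactly supported and is a sum of products of two admissible functions. The same integration by parts shows that the time derivatives of $\int h\,\partial_Z\beta\,J$ of order at most $n$ are bounded by $C_K$. Thus $DP\approx0$ by \eqref{hor}, and the third point of Lemma \ref{lempull} yields
\begin{equation}\label{horD}
\mh V'+\int\big(\bW^{\rm T}\bg+\eps\rho'\,W^{\rm T}v\big)\approx0 .
\end{equation}

\noindent
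{\bf Step 4.} The energy estimate. We multiply \eqref{bernD} by $\dt\rho'$, integrate over $\cE$, and add \eqref{vertD} with $r=\dt\delta'$, which is bounded by $CK$. Up to a remainder, $\psi$ can be replaced by $-\dt\widetilde\phi$. By \eqref{massD} and \eqref{potD},
$$
-\int\dt\widetilde\phi\;\cT\dt\zeta'=-\int\dt(\bg+R_1)\cdot(\bq+R_2).
$$
We therefore obtain
\begin{multline*}
\frac12\frac d{dt}\Big(\kappa^2\ip{\dt\zeta'}{\dt\zeta'}+\abs{\zeta'}_2^2\Big)+\int_\cE\big((e-1)\rho'+\bc\cdot\bg-\eps\,v\cdot WV'\big)\dt\rho'+\int\bq\cdot\dt\bg\\
=\int R\cdot\dt(\rho',\bg)+\dt^jf(\dt\delta')+O(\eps C_K).
\end{multline*}
The terms containing $V'$ add up to $-V'\cdot\int(\bW^{\rm T}\dt\bg+\eps\,\dt\rho'\,W^{\rm T}v)$. By the time derivative of \eqref{horD} and by \eqref{coef}, this is $\mh V'\cdot\dt V'+O(\eps C_K)$. Setting
$$
2\mfE_j=\kappa^2\ip{\dt\zeta'}{\dt\zeta'}+\abs{\zeta'}_2^2+\mh V'\cdot V'+\int\ba\bg\cdot\bg+\int_\cE\big(2\rho'\,\bc\cdot\bg+(e-1)\rho'^2\big),
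$$
and using \eqref{coef} and \eqref{defrem} again, we get
$$
\frac d{dt}\Big(\mfE_j-\int R\cdot(\rho',\bg)\Big)=\dt^jf(\dt\delta')+O(\eps C_K).
$$
Consequently $\mfE_j(t)\leq C(M^2+MK)+\eps(1+t_*)C_K\leq C(M^2+MK)$. By \eqref{coef} and \eqref{equiv}, $\mfE_j^{1/2}$ controls $D(\rho,v,\delta,V)$ and $\kappa\dt D\zeta$. Finally, $D\dot\delta=\dt\delta'$ is controlled by restricting \eqref{massD} to $\cI\setminus\overline\cU$, as in Step 0.
\end{proof}

\subsection{Space derivatives}\label{sectspace}

\begin{proposition}\label{propspace}
Let $m\leq n$, and let $\dt^{j_0}S$ be a word of weight $m$, where $S$ is nonempty and contains no time derivative. Then
$$
\sup\abs{\dt^{j_0}S\bu}_2\leq C\big(M+\sup\tn\bu_{m-1}\big).
$$
\end{proposition}
\begin{proof}
A commutator $[L_0,L_i]$ is a combination of letters with smooth coefficients, so that exchanging $L_0$ with another letter produces terms whose weight is smaller by at least $\sigma$. We may thus assume that either $S$ does not contain $L_0$ (tangential case) or $S=S_0L_0$ (normal case). We consider all the words $D=\dt^jS$ with $0\leq j\leq j_1:=j_0+2k$; they belong to case (S).

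\noindent
{\bf Step 1.} The constraints. We claim that there is a time independent orthogonal projector $\PP$ of $L^2(\RR^2)^2$ such that
\begin{equation}\label{constr}
(1-\PP)\bg\approx0,\qquad\PP\bq\approx0,\qquad\mbox{ where now }\quad\bq=\ba\bg+\bc\rho' .
\end{equation}

In the tangential case, let $\PP$ be the projector onto curl free fields; note that $(1-\PP)(\bq^\perp)=(\PP\bq)^\perp$. Since $\cL_D\Phi^*v=\nabla D\phi$ with $D\phi\in H^1(\RR^2)$, Lemma \ref{lempull} gives the first relation. With \eqref{flux}, it also gives $(1-\PP)\cL_D\omega\approx(\PP\bq)^\perp$.

By \eqref{mass2}, the tangential component of $\omega$ is continuous across $\Gamma$. If a one-form $a$ has this property and $L=\bt\cdot\nabla$ is tangential, then $\bt\cdot a\in H^1(\RR^2)$. Formula \eqref{cartan} shows that $\cL_La$ has the same property, and that
$$
\curl\cL_La=\dv(\bt\curl a),\qquad(1-\PP)\cL_La=(1-\PP)\big((\curl a)\bt^\perp\big).
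$$
By iteration, $(1-\PP)\cL_D\omega$ is the projection of a combination, with fixed coefficients, of terms $D_1\dt\zeta$ with $\abs{D_1}\leq\abs D-\sigma$. It is a remainder by Lemma \ref{lemrem}.

In the normal case, $D=D_0L_0$, and $\bg$ and $\bq$ vanish outside the support of $\chi$. We take $\PP a=(a\cdot\bn)\bn$ on this support, and $\PP a=a$ elsewhere. Since $\curl\Phi^*v=0$ and $D_0(\chi\curl\omega)=-D_0(\chi\dt\zeta)\approx0$, the second point of Lemma \ref{lempull} and \eqref{flux} give $\bn^\perp\cdot\bg\approx0$ and $\bn\cdot\bq\approx0$. This proves \eqref{constr}.

\noindent
{\bf Step 2.} The oscillators. Write $D=D_0L$ with $L=\bt\cdot\nabla$ a space letter. By \eqref{gradp},
$$
Lp=\eps\,\dt\varphi\cdot Lv-\eps\,\dt v\cdot L\varphi-\bt\cdot\dt v .
$$
We apply $D_0$. Since $\abs{D_0\dt}\leq\abs D-\sigma+1$, Lemma \ref{lemrem} gives $Dp\approx v'\cdot\dt\Phi-\dt v\cdot\Phi'$, that is, $\psi\approx0$. Likewise $\dt^2D\zeta-\dt^2\rho'=S\dt^{j+1}\dot\delta$ is a remainder, because $\cR$ is finite dimensional and $j+1\leq\abs D-\sigma+1$.

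Let $\bw=(\rho',\PP\bg)\in L^2(\cE)\times{\rm Ran}\,\PP$. Then \eqref{bernD} and \eqref{constr} take the form
\begin{equation}\label{osc}
\big(\kappa^2\dt^2\rho',0\big)+\cA\bw=R,\qquad \cA(w_1,w_2)=\big(ew_1+{\bf 1}_\cE\,\bc\cdot w_2,\ \PP(\bc w_1+\ba w_2)\big),
\end{equation}
with $R$ a remainder. The operator $\cA$ is symmetric. By \eqref{coef}, $C^{-1}\leq\cA\leq C$ and $\Vert\dt\cA\Vert\leq\eps C_K$. Moreover, by \eqref{equiv},
\begin{equation}\label{back}
\abs{D\bu}_2\leq C\big(\abs\bw_2+\abs{(1-\PP)\bg}_2\big).
\end{equation}

\noindent
{\bf Step 3.} A bound that grows linearly. The scalar product of \eqref{osc} with $\dt\bw$ gives
$$
\frac d{dt}\Big(\frac{\kappa^2}2\abs{\dt\rho'}_2^2+\frac12(\cA\bw,\bw)-(R,\bw)\Big)=\frac12\big((\dt\cA)\bw,\bw\big)-(\dt R,\bw).
$$
At $t=0$, $\bw$ and $\dt\rho'$ are bounded by $CM$, because $\abs D+1\leq n+\sigma$. Since $\eps t_*C_K$ is small, we deduce that
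$$
\sup\abs\bw_2\leq C\big(M+\sup\abs R_2+t_*\sup\abs{\dt R}_2\big).
$$
We use \eqref{back} and \eqref{defrem}, and sum over $j\leq j_1$. The term $\eps(1+t_*)C_K\Sigma_{j_1}$ is absorbed by the left-hand side, and we obtain $\Sigma_{j_1}\leq C(M+(1+t_*)\Lambda)$. As $\kappa^{2k}t_*\leq1$, this gives
\begin{equation}\label{crude}
\kappa^{2k}\Sigma_{j_1}\leq C(M+\Lambda).
\end{equation}

\noindent
{\bf Step 4.} A uniform bound. Inverting $\cA$ in \eqref{osc}, we also have $\abs\bw_2\leq C(\abs R_2+\kappa^2\abs{\dt^2\rho'}_2)$. With \eqref{back}, and after absorption of $\eps C_K\Sigma_j$, this yields
$$
\Sigma_j\leq C\big(\Lambda+\kappa^2\Sigma_{j+2}\big)\qquad(j\leq j_1-2).
$$
Iterating $k$ times, we get $\Sigma_{j_0}\leq C(\Lambda+\kappa^{2k}\Sigma_{j_1})$, and \eqref{crude} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sectend}

Propositions \ref{proptime} and \ref{propspace} and an induction on $m\leq n$ show that \eqref{boot} implies
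\begin{equation}\label{final}
\tn{\bu(t)}_n+\kappa\abs{\dt^{n+1}\zeta(t)}_2\leq C_1\big(M+\sqrt{MK}\big)\qquad\mbox{ on }[0,t_*],
\end{equation}
with $C_1$ independent of $K$, provided that $\eps_0$ and $T$ are small enough in terms of $K$. By \eqref{prep}, we can take $C_1$ so large that \eqref{final} holds at $t=0$ in any case. We choose $K$ such that $C_1(M+\sqrt{MK})\leq K/2$, and then $\eps_0$ and $T$. By continuity, \eqref{final} holds as long as the solution exists and $t\leq T/(\eps+\kappa^{2k})$.

On this interval, $\eps\abs\zeta_{\HH^4}$ and $\abs Z$ are at most $c_0/2$. The quantities $P$, $\abs{\dt\zeta}_{\HH^4}$ and $\abs{\nabla\phi}_{\HH^3}$ are bounded, and so is $\abs{\dt\phi}_{L^2(\cE)}$, by \eqref{defvp} and \eqref{bern}. Hence $\phi$ and $\pi=\kappa^2\dt\zeta+\cT^*\phi$ remain bounded in $\HH^4$, and the solution stays in a set of the form \eqref{cont}. By Proposition \ref{propODE}, it exists beyond the time $T/(\eps+\kappa^{2k})$. \qed

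\begin{thebibliography}{99}

\bibitem{Alinhac} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{BCM} G. Beck, E. Contentin, L. Martaud, \emph{Freely floating cylinder on a 3D fluid governed by the Boussinesq equations in the axisymmetric without swirl case}, arXiv:2601.03133.

\bibitem{BL} G. Beck, D. Lannes, \emph{Freely floating objects on a fluid governed by the Boussinesq equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 39 (2022), 575--646.

\bibitem{BLW} G. Beck, D. Lannes, L. Weynans, \emph{A numerical method for wave-structure interactions in the Boussinesq regime}, arXiv:2307.01749.

\bibitem{Bocchi} E. Bocchi, \emph{Floating structures in shallow water: local well-posedness in the axisymmetric case}, SIAM J. Math. Anal. 52 (2020), 306--339.

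\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{BLM} D. Bresch, D. Lannes, G. M\'etivier, \emph{Waves interacting with a partially immersed obstacle in the Boussinesq regime}, Anal. PDE 14 (2021), 1085--1124.

\bibitem{EM} D. Ebin, J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem{Gues} O. Gu\`es, \emph{Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique}, Comm. Partial Differential Equations 15 (1990), 595--645.

\bibitem{IL1} T. Iguchi, D. Lannes, \emph{Hyperbolic free boundary problems and applications to wave-structure interactions}, Indiana Univ. Math. J. 70 (2021), 353--464.

\bibitem{IL2} T. Iguchi, D. Lannes, \emph{The 2D nonlinear shallow water equations with a partially immersed obstacle}, arXiv:2306.15285.

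\bibitem{IL3} T. Iguchi, D. Lannes, \emph{The moving contact line problem for the 2D nonlinear shallow water equations}, arXiv:2501.17503.

\bibitem{IW} M. Irigoien Kortabitarte, G. Weiss, \emph{Modeling floating bodies in shallow water}, arXiv:2612.03982.

\bibitem{John} F. John, \emph{On the motion of floating bodies. I}, Comm. Pure Appl. Math. 2 (1949), 13--57.

\bibitem{Kreiss} H.-O. Kreiss, \emph{Problems with different time scales for partial differential equations}, Comm. Pure Appl. Math. 33 (1980), 399--439.

\bibitem{Lannes} D. Lannes, \emph{On the dynamics of floating structures}, Ann. PDE 3 (2017), article 11.

\bibitem{LP} D. Lannes, M. O. Paulsen, \emph{The F. John model and Cummins' equations for freely floating objects}, arXiv:2511.16826.

\bibitem{Luke} J. C. Luke, \emph{A variational principle for a fluid with a free surface}, J. Fluid Mech. 27 (1967), 395--397.

\bibitem{MSTT} D. Maity, J. San Mart\'in, T. Takahashi, M. Tucsnak, \emph{Analysis of a simplified model of rigid structure floating in a viscous fluid}, J. Nonlinear Sci. 29 (2019), 1975--2020.

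\bibitem{MT} A. Majda, E. Thomann, \emph{Multi-dimensional shock fronts for second order wave equations}, Comm. Partial Differential Equations 12 (1987), 777--828.

\bibitem{SautXu} J.-C. Saut, L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

\bibitem{Whitham} G. B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
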